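\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}

\begin{document}
\title[Spheres without large missing faces]{A Charney--Davis inequality for spheres without large missing faces}
\author{Claude}
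\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be an $\Ff_2$-homology $(d-1)$-sphere with no missing face of dimension greater than $m$. Nevo's generalized lower bound conjecture predicts that $e^{-\ii d\theta/2}h_\Delta(e^{\ii\theta})\geq0$ for $|\theta|\leq 2\pi/(m+1)$. We prove this inequality for $|\theta|\leq\pi/m$, which is more than half of the predicted arc in every dimension. It follows from a vanishing theorem for Frobenius split Gorenstein algebras of arbitrary rate in characteristic $2$. The full conjecture is not settled here.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
\renewcommand{\thethm}{\arabic{thm}}
This paper concerns a conjecture of Nevo \cite{Ne09} from 2009, according to which the lower bounds on the face numbers of a simplicial sphere improve as its missing faces get smaller. We begin with the terms needed to state it.

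The \emph{$h$-polynomial} of a $(d-1)$-dimensional simplicial complex $\Delta$ is
\[h_\Delta(t)=\sum_{j=0}^d h_jt^j=\sum_{\sigma\in\Delta}t^{|\sigma|}(1-t)^{d-|\sigma|},\]
and we put $g_j=h_j-h_{j-1}$. A \emph{missing face} of $\Delta$ is an inclusion-minimal set $\sigma$ of vertices that is not a face; its dimension is $|\sigma|-1$. The complex is \emph{flag} if all its missing faces have dimension $1$. For a homology sphere we have $h_j=h_{d-j}$, so that, with $\ii=\sqrt{-1}$,
\[Z_\Delta(\theta)=e^{-\ii d\theta/2}h_\Delta(e^{\ii\theta})=\sum_{j=0}^dh_j\cos\frac{(2j-d)\theta}{2}\]
is real. Charney and Davis \cite{CD95} conjectured that $Z_\Delta(\pi)\geq0$ for flag spheres, and Gal \cite{Ga05} proposed a stronger statement. Both were recently proved.

\begin{thm}[Choi \cite{Ch26}; see also \cite{AH26}]\label{thm:gal}
If $\Delta$ is a flag $\Ff_2$-homology $(d-1)$-sphere, then $h_\Delta(t)$ is a nonnegative combination of the polynomials $t^k(1+t)^{d-2k}$. In particular $Z_\Delta(\pi)\geq0$.
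\end{thm}

For $m,e\geq1$ write $e=qm+u$ with $1\leq u\leq m$, and set
\[P_{e,m}(t)=(1+t+\cdots+t^m)^q(1+t+\cdots+t^u),\qquad P_{0,m}(t)=1.\]
The $h$-polynomial of a homology $(d-1)$-sphere has a unique expansion
\begin{equation}\label{eq:nevo}
h_\Delta(t)=\sum_{k=0}^{\lfloor d/2\rfloor}g^{(m)}_k\,t^kP_{d-2k,m}(t).
\end{equation}

\begin{conj}[Nevo {\cite[Conjecture 1.5]{Ne09}}]\label{conj:nevo}
If a homology sphere has no missing face of dimension greater than $m$, then $g_k^{(m)}\geq0$ for all $k$.
\end{conj}

For $m=1$ this is Gal's conjecture, and for $m\geq d$ it is the generalized lower bound inequality $g_k\geq0$. For the intermediate classes, Novik and Zheng \cite{NZ26} obtained lower bounds on $g_2$, and bounds on the other $g$-numbers in terms of the independence number of the graph.

Each factor of $P_{e,m}$, once symmetrized, is nonnegative on the arc $|\theta|\leq2\pi/(m+1)$ of the unit circle. Thus Conjecture \ref{conj:nevo} predicts the following analogue of the Charney--Davis inequality:
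\begin{equation}\label{eq:predicted}
Z_\Delta(\theta)\geq0\quad\text{for }|\theta|\leq\frac{2\pi}{m+1}.
\end{equation}
Our main result proves it on a shorter arc, whose length is still independent of the dimension.

\begin{thm}\label{thm:main}
Let $m\geq1$, and let $\Delta$ be an $\Ff_2$-homology $(d-1)$-sphere with no missing face of dimension greater than $m$. Then $Z_\Delta(\theta)\geq0$ for $|\theta|\leq\pi/m$. More precisely, if $\Delta$ has $f_{d-1}$ facets, then on this arc
\[Z_\Delta(\theta)\geq f_{d-1}\left(\frac{\sin\big(\frac{\pi}{2m}-\frac{|\theta|}{2}\big)}{\sin\frac{\pi}{2m}}\right)^{d}.\]
\end{thm}

The case $m=1$ follows from Theorem \ref{thm:gal}, so the contribution is the case $m\geq2$. There the result is partial: we prove neither Conjecture \ref{conj:nevo} nor the whole of \eqref{eq:predicted}. The arc in Theorem \ref{thm:main} is the fraction $(m+1)/2m$ of the predicted one. Its order of magnitude is best possible, because the boundary of the $m$-simplex violates \eqref{eq:predicted} immediately beyond $2\pi/(m+1)$.

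Theorem \ref{thm:main} comes from a statement about graded algebras. The role of $m$ is taken by Backelin's \emph{rate}, which measures how fast the degrees grow in the resolution of the residue field (see Subsection \ref{subsec:rate}).

\begin{thm}\label{thm:algebra}
Let $R$ be a standard graded, Frobenius split, Gorenstein algebra over a perfect field of characteristic $2$. Write its Hilbert series as $h(t)/(1-t)^d$, where $d=\dim R$, and let $s=\deg h$. Suppose that $R$ has rate at most $r$, for an integer $r\geq1$. Put $c=s+d(r-1)$ and
\[h(t)(1+t+\cdots+t^{r-1})^d=\sum_{n\in\Zz}a_nt^n.\]
Then
\begin{equation}\label{eq:alternating}
\sum_{j\in\Zz}(-1)^ja_{n+jr}\geq0\quad\text{whenever }|2n-c|\leq r.
\end{equation}
Consequently $e^{-\ii\pi s/2r}h(e^{\ii\pi/r})\geq0$.
\end{thm}

The proof combines generic parameters with the additivity of squaring in characteristic $2$. This combination was brought into face enumeration by Papadakis and Petrotou \cite{PP20}. The closest earlier arguments are those of Choi \cite{Ch26} and of Adiprasito and Hakavuori \cite{AH26}, which compute the cohomology of an aspherical space with coefficients in a division ring. In particular, the idea of recovering a class from its tensor square through symmetric tensors modulo norms is taken from \cite[Lemma 4.3 and Proposition 4.4]{Ch26}.

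The space attached to $\Delta$ in those papers is aspherical only when $\Delta$ is flag. We work instead with finite matrices of forms of degree $r$ whose square is zero. The bound on the rate replaces asphericity, and the Frobenius splitting replaces the cup-$i$ products. The generic matrix is obtained from a finite-dimensional nilpotent Lie algebra.

Theorem \ref{thm:algebra} is proved in Section \ref{sec:vanishing}. In Section \ref{sec:application} we deduce Theorem \ref{thm:main} and give applications to Nevo's numbers, edgewise subdivisions and lattice polytopes.

\section{Preliminaries}
\renewcommand{\thethm}{\thesection.\arabic{thm}}
\subsection{Notations and conventions}
Throughout, $\kk$ is a perfect field of characteristic $2$. A \emph{standard graded algebra} is a commutative graded $\kk$-algebra $R=\bigoplus_{n\geq0}R_n$ with $R_0=\kk$ that is generated by finitely many elements of $R_1$.

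Simplicial complexes are finite and contain the empty face. The \emph{link} of $\sigma\in\Delta$ is $\lk_\sigma\Delta=\{\tau\in\Delta:\tau\cap\sigma=\emptyset,\ \tau\cup\sigma\in\Delta\}$. A $(d-1)$-dimensional complex is an \emph{$\Ff_2$-homology sphere} if the link of each face $\sigma$, including $\emptyset$, has the $\Ff_2$-homology of a sphere of dimension $d-1-|\sigma|$. Its links are then $\Ff_2$-homology spheres as well. Every missing face of a link is contained in a missing face of $\Delta$.

\subsection{Gorenstein algebras and Frobenius splittings}\label{subsec:gorenstein}
Let $R$ be a standard graded Gorenstein algebra of dimension $d$, with Hilbert series $h(t)/(1-t)^d$ and $s=\deg h$. We use two standard facts (see \cite[Chapters 3 and 4]{BH98}).
\begin{enumerate}[(G1)]
\item $\Ext^p_R(\kk,R)=0$ for $p\neq d$, and $\Ext^d_R(\kk,R)$ is one-dimensional and lies in degree $s-d$.
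\item If $b_1,\dots,b_d\in R_r$ is a system of parameters, then it is a regular sequence. The algebra $A=R/(b_1,\dots,b_d)$ has Hilbert series $h(t)(1+\cdots+t^{r-1})^d$, and multiplication $A_n\times A_{c-n}\to A_c\cong\kk$ is a perfect pairing, where $c=s+d(r-1)$.
\end{enumerate}

The algebra $R$ is \emph{Frobenius split} if there is an additive map $\varphi:R\to R$ with $\varphi(1)=1$ and $\varphi(x^2y)=x\varphi(y)$ for all $x,y$. If $K\supset\kk$ is perfect, then $R\otimes_\kk K$ is Frobenius split too, by $x\otimes\lambda\mapsto\varphi(x)\otimes\sqrt\lambda$.

The \emph{face ring} $\kk[\Delta]$ is the polynomial ring on the vertices of $\Delta$ modulo the monomials of the missing faces. Its Hilbert series is $h_\Delta(t)/(1-t)^d$. It is Frobenius split: send $\lambda x^\alpha$ to $\sqrt\lambda\,x^{\alpha/2}$ if all entries of $\alpha$ are even, and to $0$ otherwise. If $\Delta$ is an $\Ff_2$-homology $(d-1)$-sphere, then $\kk[\Delta]$ is Gorenstein of dimension $d$ and $s=d$; see \cite[Theorem II.5.1]{St96}.

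\subsection{The rate of a graded algebra}\label{subsec:rate}
For a finitely generated graded $R$-module $X$, let $t_p(X)$ be the largest degree in which $\Tor_p^R(X,\kk)$ is nonzero, or $-\infty$ if this space is zero. Following Backelin \cite{Ba86}, we say that $R$ has \emph{rate at most $r$} if
\[t_{p+1}(\kk)\leq1+pr\quad\text{for all }p\geq0.\]

\begin{thm}[see \cite{ERT94}]\label{thm:rate}
Let $m\geq1$, and let $I$ be a homogeneous ideal in a polynomial ring $S$. If $I$ has an initial ideal generated in degrees at most $m+1$, then $S/I$ has rate at most $m$.
\end{thm}

In particular, $\kk[\Delta]$ has rate at most $m$ if $\Delta$ has no missing face of dimension greater than $m$. The rate enters our proof only through the next lemma, a variant of the degree estimates in \cite{Ba86} for Veronese subrings.

\begin{lem}\label{lem:complex}
If $R$ has rate at most $r$, then there is a complex
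\[P:\quad\cdots\to P_2\to P_1\to P_0=R\]
of finitely generated graded free modules such that $P_j$ is generated in degree $jr$ and $H_j(P)$ lies in degrees $jr,\dots,jr+r-1$.
\end{lem}
\begin{proof}
Suppose that $P_0,\dots,P_j$ are constructed, and let $Z_j\subset P_j$ be the module of cycles, with $Z_0=R$. We carry along the estimate
\begin{equation}\label{eq:estimate}
t_p(Z_j)\leq(j+1+p)r\quad\text{for all }p\geq0,
\end{equation}
which is clear for $j=0$. Let $B_j$ be the part of $Z_j$ in degrees at least $(j+1)r$. By \eqref{eq:estimate} for $p=0$, it is generated in degree $(j+1)r$. Choose a free module $P_{j+1}$ generated in this degree and mapping onto $B_j$. Then $H_j=Z_j/B_j$ lies in the required degrees.

Filtering $H_j$ by shifted copies of $\kk$ gives
\[t_{p+1}(H_j)\leq(j+1)r-1+t_{p+1}(\kk)\leq(j+1+p)r.\]
Hence $t_p(B_j)\leq\max\{t_p(Z_j),t_{p+1}(H_j)\}\leq(j+1+p)r$. Finally, the sequence $0\to Z_{j+1}\to P_{j+1}\to B_j\to0$ gives
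\[t_p(Z_{j+1})\leq\max\{t_p(P_{j+1}),t_{p+1}(B_j)\}\leq(j+2+p)r.\qedhere\]
\end{proof}

\subsection{Twists}\label{subsec:twists}
From here to the end of Section \ref{sec:vanishing}, we keep the hypotheses and notation of Theorem \ref{thm:algebra}. They are preserved when $\kk$ is replaced by its algebraic closure, so we assume that $\kk$ is algebraically closed. Choose a basis $b_1,\dots,b_N$ of $R_r$ such that $b_1,\dots,b_d$ is a system of parameters, and put $A=R/(b_1,\dots,b_d)$. By (G2), $\dim A_n=a_n$.

\begin{Def}
A \emph{twist} over a field $K\supset\kk$ is a finite-dimensional $K$-space $M$ together with an element
\[D=D_M=\sum_{i=1}^Nb_i\otimes\varepsilon_i\in R_r\otimes_\kk\End_K(M)\quad\text{such that }D^2=0.\]
Morphisms are the linear maps that commute with all $\varepsilon_i$. A twist is \emph{nilpotent} if it has a finite filtration by subtwists with $D=0$ on each quotient.
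\end{Def}

Since $R$ is commutative of characteristic $2$, the tensor product of two twists is a twist, with differential $D\otimes1+1\otimes D$. Tensor products of twists are taken over $K$, and twists over $\kk$ are extended to $K$ when needed. The dual space $M^*$, with the transposed operators, is also a twist. Tensor products and duals of nilpotent twists are nilpotent.

For $X=R$ or $X=A$, the element $D$ is a differential of degree $r$ on $X\otimes_\kk M$. We write $H^n(X;M)$ for its cohomology at $X_n\otimes M$, and put
\[\beta(M)=\sum_n\dim_KH^n(A;M).\]
By the long exact sequence, $\beta$ is subadditive on short exact sequences of twists. In particular,
\begin{equation}\label{eq:subadditive}
\beta(M\otimes V)\leq\dim V\cdot\beta(M)\quad\text{if $V$ is nilpotent.}
\end{equation}
By (G2),
\begin{equation}\label{eq:duality}
H^n(A;M)^*\cong H^{c-n}(A;M^*).
\end{equation}

Let $E=\kk[e_1,\dots,e_d]/(e_1^2,\dots,e_d^2)$ with $D_E=\sum_{i\leq d}b_i\,\partial/\partial e_i$. This is a nilpotent twist, and $R\otimes E$ is the Koszul resolution of $A$.

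\begin{lem}\label{lem:koszul}
The projection $R\otimes E\to A$ induces isomorphisms $H^n(R;E\otimes M)\cong H^n(A;M)$, natural in $M$.
\end{lem}
\begin{proof}
The kernel $X$ of the projection is acyclic under $D_E$. We show that $X\otimes M$ is acyclic under $D=D_E+D_M$. Grade it by the degree in the $e_i$, which $D_E$ lowers by one and $D_M$ preserves. If $z$ is a cycle with lowest component $z_p$, then $D_Ez_p=0$, so $z_p=D_Ey$ with $y$ of degree $p+1$. All components of $z-Dy$ have degree greater than $p$. As the degree is at most $d$, repeating this step shows that $z$ is a boundary.
\end{proof}

\section{Generic twists and vanishing of cohomology}\label{sec:vanishing}
\begin{Def}\label{def:generic}
A nonzero twist $M$ is \emph{generic} if
\begin{enumerate}[(a)]
\item $M\otimes M$ is nilpotent, and
\item equality holds in \eqref{eq:subadditive} for every nilpotent twist $V$ over $\kk$.
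\end{enumerate}
\end{Def}

Theorem \ref{thm:algebra} rests on the following two results.

\begin{thm}\label{thm:existence}
There is a generic twist over some extension field of $\kk$.
\end{thm}

\begin{thm}\label{thm:vanishing}
If $M$ is generic, then $H^n(A;M)=0$ whenever $|2n-c|\geq r$.
\end{thm}

We first derive Theorem \ref{thm:algebra} from them.

\begin{proof}[Proof of Theorem \ref{thm:algebra}]
Let $M$ be generic and $|2n-c|\leq r$. For $j\neq0$ we have $|2(n+jr)-c|\geq r$. So the finite complex $\bigoplus_jA_{n+jr}\otimes M$ has cohomology only at $j=0$, and
\[\dim M\cdot\sum_j(-1)^ja_{n+jr}=\dim H^n(A;M)\geq0.\]
This is \eqref{eq:alternating}. Now evaluate $t^{-c/2}\sum a_nt^n$ at $t=e^{\ii\pi/r}$ and group the terms by residue modulo $r$:
\[\frac{e^{-\ii\pi s/2r}h(e^{\ii\pi/r})}{\sin^d(\pi/2r)}
=\sum_{-r<2n-c\leq r}e^{\ii\pi(2n-c)/2r}\sum_j(-1)^ja_{n+jr}.\]
The left side is real because $a_n=a_{c-n}$. Each term on the right has nonnegative real part.
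\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}
We construct a family of twists on which a normalization of $\beta$ takes integer values, and then minimize it.

Let $\Lambda=\kk[e_1,\dots,e_N]/(e_1^2,\dots,e_N^2)$, with maximal ideal $\Lambda^+$. The operator $\partial=\sum_{i\leq N}b_i\,\partial/\partial e_i$ is a derivation of $R\otimes\Lambda$ with $\partial^2=0$.

Let $\nn$ be a finite-dimensional nilpotent Lie algebra over $\kk$, with enveloping algebra $U(\nn)$. We always use a basis $y_1,y_2,\dots$ of $\nn$ such that $[\nn,y_a]$ lies in the span of $y_1,\dots,y_{a-1}$. For $\tau=\sum_a\tau_a\otimes y_a$ with $\tau_a\in R_r\otimes\Lambda^+$, we have $\tau_a^2=0$, because squaring is additive and kills every $e_i$. Therefore
\begin{equation}\label{eq:MC}
\partial(\tau)+\tau^2=\sum_a\partial(\tau_a)\otimes y_a+\sum_{a<a'}\tau_a\tau_{a'}\otimes[y_a,y_{a'}].
\end{equation}
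Thus this element of $R\otimes\Lambda\otimes U(\nn)$ lies in $R\otimes\Lambda\otimes\nn$. Call $(\nn,\tau)$ a \emph{flat pair} if it is zero. For example, $(0,0)$ is flat. If $(\nn,\tau)$ and $(\nn',\tau')$ are flat, then so is $(\nn\oplus\nn',\tau+\tau')$.

A flat pair and a finite-dimensional representation $W$ of $\nn$ over a field $K\supset\kk$ give a twist
\[M_\tau(W)=\Lambda\otimes_\kk W,\qquad D=\partial+\tau.\]
This construction is exact in $W$. For $W\neq0$ we put
\[\nu_\tau(W)=\frac{\beta(M_\tau(W))}{\dim_KW}.\]

\begin{lem}\label{lem:gauge}
Let $V$ be a nilpotent twist over $\kk$. There is a flat pair $(\nn',\tau')$, where $\nn'$ is the Lie algebra of strictly upper triangular matrices in some basis of $V$, such that
\[M_\tau(W)\otimes V\cong M_{\tau+\tau'}(W\otimes V)\]
for all flat pairs $(\nn,\tau)$ and all $W$.
\end{lem}
\begin{proof}
Write $D_V=\sum b_i\varepsilon_i$, and choose a basis of $V$ in which every $\varepsilon_i$ is strictly upper triangular. The element $g=1+\sum e_i\varepsilon_i$ of $\Lambda\otimes\End(V)$ is invertible, and $\partial(g)=D_V$. As operators on $R\otimes\Lambda\otimes V$,
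\[g^{-1}(\partial+D_V)g=\partial+\tau',\qquad\tau'=g^{-1}D_V\sum_ie_i\varepsilon_i\in R_r\otimes\Lambda^+\otimes\nn'.\]
The left side has square zero, so $\partial(\tau')+\tau'^2=0$ in $R\otimes\Lambda\otimes\End(V)$. By \eqref{eq:MC} and the inclusion $\nn'\subset\End(V)$, the pair $(\nn',\tau')$ is flat. On $R\otimes\Lambda\otimes W\otimes V$ the operator $g$ commutes with $\tau$, so it gives the required isomorphism.
\end{proof}

\begin{lem}\label{lem:engel}
If every basis element $y_a$ acts nilpotently on a finite-dimensional representation $W$ of $\nn$, then $W$ has a filtration with trivial quotients.
\end{lem}
\begin{proof}
Let $W\neq0$. As $y_1$ is central, its kernel is a nonzero subrepresentation. On this kernel $y_2$ commutes with $\nn$, so the common kernel of $y_1$ and $y_2$ is a nonzero subrepresentation. Continuing, we find a nonzero invariant vector. Now use induction on $\dim W$.
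\end{proof}

If $q$ is a large power of $2$, then $\operatorname{ad}(y_a^q)=(\operatorname{ad}y_a)^q$ vanishes on $\nn$, so $y_a^q$ is central in $U(\nn)$. Choose such a power $q_a$ for each $a$. By the Poincar\'e--Birkhoff--Witt theorem, $U(\nn)$ is a domain and is free of finite rank over the central polynomial ring $Z=\kk[y_1^{q_1},y_2^{q_2},\dots]$. Let $K$ be the fraction field of $Z$. Then
\[\DD=U(\nn)\otimes_ZK\]
is a finite-dimensional $K$-algebra without zero divisors, hence a division ring. We let $\nn$ act on $\DD$ by left multiplication. The differential of $A\otimes M_\tau(\DD)$ is right $\DD$-linear, so $\nu_\tau(\DD)$ is a nonnegative \emph{integer}.

Choose a flat pair, a basis and exponents $q_a$ for which this integer is as small as possible. We show that $M=M_\tau(\DD)$ is generic.

\smallskip
\emph{Condition} (a). We have $M\otimes M=\Lambda\otimes\Lambda\otimes(\DD\otimes_K\DD)$. Let $J\subset\Lambda\otimes\Lambda$ be the ideal generated by the elements $e_i\otimes1+1\otimes e_i$. The derivation $\partial\otimes1+1\otimes\partial$ kills these elements, and the rest of the differential is $\Lambda\otimes\Lambda$-linear. So the powers of $J$ define a finite filtration by subtwists. The quotient $J^p/J^{p+1}$ is free over $(\Lambda\otimes\Lambda)/J=\Lambda$ on the squarefree monomials of degree $p$ in the generators of $J$. Hence each quotient of the filtration is a direct sum of copies of $M_\tau(\DD\otimes_K\DD)$, where $\nn$ acts diagonally.

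Since $y_a^{q_a}\in K$, on $\DD\otimes_K\DD$ we have
\[(y_a\otimes1+1\otimes y_a)^{q_a}=y_a^{q_a}\otimes1+1\otimes y_a^{q_a}=0.\]
By Lemma \ref{lem:engel}, $M_\tau(\DD\otimes_K\DD)$ is filtered by copies of $(\Lambda\otimes K,\partial)$, which is nilpotent. So $M\otimes M$ is nilpotent.

\smallskip
\emph{Condition} (b). Let $V\neq0$ be a nilpotent twist over $\kk$, and let $(\nn',\tau')$ be given by Lemma \ref{lem:gauge}. Write $\nu=\nu_{\tau+\tau'}$. In view of \eqref{eq:subadditive}, it suffices to prove that $\nu(\DD\otimes V)\geq\nu_\tau(\DD)$.

Take a basis $y'_a$ of $\nn'$ as above, and a power $q$ of $2$ such that each $(y'_a)^q$ is central in $U'=U(\nn')$ and acts as zero on $V$. Let $Z'\subset U'$ be the polynomial ring on these elements, and let $Q$ be the quotient of $U'$ by the ideal they generate.

By Lemma \ref{lem:engel}, $Q$ has a filtration with trivial quotients. So the representation $Q\otimes V$ of $\nn'$ is filtered by copies of $V$, and subadditivity gives
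\begin{equation}\label{eq:step1}
\nu(\DD\otimes V)\geq\nu(\DD\otimes Q\otimes V).
\end{equation}
The diagonal representation $U'\otimes V$ is a free $U'$-module on a basis of $1\otimes V$, as one sees from the Poincar\'e--Birkhoff--Witt filtration. On it $(y'_a)^q$ acts as $(y'_a)^q\otimes1$. Dividing by these elements gives $Q\otimes V\cong Q^{\oplus\dim V}$, so
\begin{equation}\label{eq:step2}
\nu(\DD\otimes Q\otimes V)=\nu(\DD\otimes Q).
\end{equation}
Finally, $A\otimes\Lambda\otimes\DD\otimes U'$ is a free module of finite rank over the polynomial ring $K\otimes_\kk Z'$, and $\partial+\tau+\tau'$ is a linear differential on it. Its fibre at the origin is $A\otimes M_{\tau+\tau'}(\DD\otimes Q)$. Its generic fibre is $A\otimes M_{\tau+\tau'}(\DD'')$, where $\DD''$ is the division ring attached to $\nn\oplus\nn'$ and $Z\otimes Z'$. The rank of a matrix cannot increase under specialization, so
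\begin{equation}\label{eq:step3}
\nu(\DD\otimes Q)\geq\nu(\DD'')\geq\nu_\tau(\DD).
\end{equation}
The last inequality holds by minimality. Combining \eqref{eq:step1}--\eqref{eq:step3} proves (b), and with it Theorem \ref{thm:existence}.\qed

\subsection{Proof of Theorem \ref{thm:vanishing}}
We need two lemmas. The first uses the rate and the Gorenstein property.

\begin{lem}\label{lem:tower}
There are nilpotent twists over $\kk$ and surjective morphisms
\[\cdots\to V_2\to V_1\to V_0=\kk,\qquad D_{V_0}=0,\]
with the following property. For each nilpotent twist $L$ over any $K\supset\kk$ and each $\ell$, there is $\ell'>\ell$ such that
\[H^n(R;L\otimes V_{\ell'})\to H^n(R;L\otimes V_\ell)\]
is zero for all $n\leq c-r$.
\end{lem}
\begin{proof}
Let $P$ be the complex of Lemma \ref{lem:complex}. Write $\Hom_R(P_j,R)=R\otimes T_j$, where $T_j$ is dual to the space of generators of $P_j$. The differential maps $R_n\otimes T_j$ to $R_{n+r}\otimes T_{j+1}$. Elements of $R_n\otimes T_j$ have degree $n-jr$ as homomorphisms.

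Each $H_q(P)$ has finite length. By (G1), the spectral sequence with terms $\Ext^p_R(H_q(P),R)$ is concentrated at $p=d$. Hence $\Hom_R(P,R)$ has no cohomology in positions less than $d$, and in position $d+q$ its cohomology is $\Ext_R^d(H_q(P),R)$. This module lies in degrees at least $s-d-(qr+r-1)$. So there can be cohomology at $R_n\otimes T_{d+q}$ only if
\[n\geq(d+q)r+s-d-(qr+r-1)=c-r+1.\]
In other words, $\Hom_R(P,R)$ is exact at $R_n\otimes T_j$ for all $j$ and all $n\leq c-r$.

Let $V_\ell=T_0\oplus\cdots\oplus T_\ell$, with the differential obtained by dividing out the terms beyond $\ell$. These are nilpotent twists, and the projections are morphisms. Consider a cycle in $R_n\otimes V_{\ell+1}$ with $n\leq c-r$. Its components in positions $0,\dots,\ell$ are cycles of $\Hom_R(P,R)$, hence boundaries. This proves the lemma when $D_L=0$, with $\ell'=\ell+1$.

For general $L$ we use induction on the length of a filtration. Let $0\to L'\to L\to L''\to0$ be exact. Choose $\ell_1$ for the pair $(L',\ell)$, and then $\ell'$ for the pair $(L'',\ell_1)$. The image in $H^n(R;L\otimes V_{\ell_1})$ of a class at level $\ell'$ comes from $H^n(R;L'\otimes V_{\ell_1})$, so it maps to zero at level $\ell$.
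\end{proof}

The second lemma uses the Frobenius splitting. For a twist $M$ over $K$, put $R_K=R\otimes_\kk K$. We identify $R\otimes M\otimes M$ with the tensor square of $R\otimes M$ over $R_K$. The interchange $\iota$ of the two factors commutes with $D$.

\begin{lem}\label{lem:root}
Let $M$ be a twist over a perfect field $K$, and let $a\in R\otimes M$. Suppose that there are $w_0,\dots,w_p\in R\otimes M\otimes M$ with
\begin{equation}\label{eq:chain}
Dw_0=a\otimes a,\qquad Dw_j=(1+\iota)w_{j-1}\ \ (1\leq j\leq p),\qquad(1+\iota)w_p=0.
\end{equation}
Then $a$ is a boundary.
\end{lem}
\begin{proof}
Let $S$ be the direct limit of $R_K\to R_K\to\cdots$, where every map is $x\mapsto x^2$. Each element of $S$ has a unique square root. If $a$ becomes a boundary over $S$, then it does so at a finite stage of the limit. An iterate of the Frobenius splitting is an $R_K$-linear retraction from that stage onto $R_K$, so $a$ is already a boundary over $R_K$. We may therefore work in the free $S$-module $C=S\otimes_KM$, and allow $w_j\in C\otimes_SC$.

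Fix a basis $(v_\alpha)$ of $M$. For a symmetric tensor $w=\sum w_{\alpha\alpha'}v_\alpha\otimes v_{\alpha'}$, define
\[\rho(w)=\sum_\alpha\sqrt{w_{\alpha\alpha}}\,v_\alpha\in C.\]
The map $\rho$ is additive, it vanishes on the image of $1+\iota$, and $\rho(x\otimes x)=x$. If $x=\rho(w)$, then $w-x\otimes x$ is symmetric with zero diagonal. So for some $y$,
\begin{equation}\label{eq:symmetric}
w=x\otimes x+(1+\iota)y,\qquad Dw=(1+\iota)(Dx\otimes x+Dy).
\end{equation}
In particular, $\rho(Dw)=0$ for every symmetric $w$.

We use induction on $p$. If $p=0$, then $a=\rho(Dw_0)=0$. Let $p\geq1$, write $w_p$ as in \eqref{eq:symmetric}, and put
\[w'=w_{p-1}+Dx\otimes x+Dy.\]
Then $(1+\iota)w'=Dw_p+Dw_p=0$, and $Dw'=Dw_{p-1}+Dx\otimes Dx$. Applying $\rho$ to the last equation gives $Dx=\rho(Dw_{p-1})$. If $p=1$, this says that $a=Dx$. If $p\geq2$, then $Dw_{p-1}$ lies in the image of $1+\iota$, so $Dx=0$ and $Dw'=Dw_{p-1}$. In that case $w_0,\dots,w_{p-2},w'$ is a shorter sequence satisfying \eqref{eq:chain}.
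\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Let $M$ be generic over $K$. Extending scalars, we may assume that $K$ is perfect. By \eqref{eq:duality}, $M^*$ is generic too, and it suffices to show that $H^n(A;M)=0$ for $0\leq2n\leq c-r$.

We first note that $H^*(A;M\otimes V_\ell)\to H^*(A;M)$ is surjective for every $\ell$. Indeed, let $V'$ be the kernel of $V_\ell\to\kk$, and let $u$ be the dimension of the image of this map on cohomology. By Definition \ref{def:generic}(b), the long exact sequence and \eqref{eq:subadditive},
\[\dim V_\ell\cdot\beta(M)=\beta(M\otimes V_\ell)\leq\beta(M\otimes V')+u\leq(\dim V_\ell-1)\beta(M)+u.\]
So $u=\beta(M)$.

Put $M_\ell=E\otimes M\otimes V_\ell$. By Lemma \ref{lem:koszul}, we have $H^n(R;M_0)=H^n(A;M)$, and every class in this space lifts to $H^n(R;M_\ell)$ for every $\ell$.

Let $C_\ell=R\otimes M_\ell\otimes M_\ell$. For $\ell'>\ell$, the map $C_{\ell'}\to C_\ell$ commutes with $\iota$ and factors through
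\[R\otimes L\otimes V_{\ell'}\to R\otimes L\otimes V_\ell,\qquad L=E\otimes E\otimes M\otimes M\otimes V_\ell.\]
The twist $L$ is nilpotent by Definition \ref{def:generic}(a). Fix $p$ with $(p+1)r>2n$. By Lemma \ref{lem:tower}, there are $0=\ell_0<\ell_1<\cdots<\ell_{p+1}$ such that each map $C_{\ell_{j+1}}\to C_{\ell_j}$ is zero on cohomology in degrees at most $c-r$.

Take a class in $H^n(R;M_0)$, and represent it by the image $a$ of a cycle $\tilde a\in R_n\otimes M_{\ell_{p+1}}$. Then $\tilde a\otimes\tilde a$ is a symmetric cycle of degree $2n\leq c-r$. Its image in $C_{\ell_p}$ is therefore $Dw_0$ for some $w_0$ of degree $2n-r$. By symmetry, $(1+\iota)w_0$ is a cycle, so its image in $C_{\ell_{p-1}}$ is $Dw_1$ for some $w_1$. Since $(1+\iota)^2=0$, the element $(1+\iota)w_1$ is again a cycle.

Continuing, we obtain $w_j\in C_{\ell_{p-j}}$ of degree $2n-(j+1)r$ for $0\leq j\leq p$. The last one has negative degree, so it is zero. The images of $w_0,\dots,w_p$ in $C_0$ thus satisfy \eqref{eq:chain}, and Lemma \ref{lem:root} shows that $a$ is a boundary.
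\end{proof}

\section{Applications of Theorem \ref{thm:algebra}}\label{sec:application}
\subsection{Spheres without large missing faces}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Subsection \ref{subsec:gorenstein} and Theorem \ref{thm:rate}, Theorem \ref{thm:algebra} applies with $r=m$ to the face ring of every link of $\Delta$. Hence
\begin{equation}\label{eq:links}
Z_{\lk_\sigma\Delta}(\pi/m)\geq0\quad\text{for all }\sigma\in\Delta.
\end{equation}
To pass from the endpoint to the whole arc, consider the polynomial
\[\Phi_\Delta(z)=\sum_jh_j(z+\ii)^j(z-\ii)^{d-j}=\sum_{\tau\in\Delta}(z+\ii)^{|\tau|}(-2\ii)^{d-|\tau|}.\]
For $0<\theta\leq\pi$ we have $\Phi_\Delta(\cot\frac\theta2)=Z_\Delta(\theta)/\sin^d\frac\theta2$. Put $z_0=\cot\frac{\pi}{2m}$. Substituting
\[(z+\ii)^{|\tau|}=\sum_{\sigma\subset\tau}(z-z_0)^{|\sigma|}(z_0+\ii)^{|\tau\setminus\sigma|}\]
in the second expression for $\Phi_\Delta$ gives
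\[\Phi_\Delta(z)=\sum_{\sigma\in\Delta}(z-z_0)^{|\sigma|}\,\Phi_{\lk_\sigma\Delta}(z_0).\]
All the numbers $\Phi_{\lk_\sigma\Delta}(z_0)$ are nonnegative by \eqref{eq:links}, and those of the facets equal $1$. So $\Phi_\Delta(z)\geq f_{d-1}(z-z_0)^d$ for $z\geq z_0$. For $0<\theta\leq\pi/m$, take $z=\cot\frac\theta2$ and use
\[\sin\tfrac\theta2\,\big(\cot\tfrac\theta2-\cot\tfrac{\pi}{2m}\big)=\frac{\sin(\frac{\pi}{2m}-\frac\theta2)}{\sin\frac{\pi}{2m}}.\]
The remaining values of $\theta$ follow because $Z_\Delta$ is even and continuous.
\end{proof}

\subsection{Nevo's numbers}
Let $r\geq m$, and evaluate the expansion \eqref{eq:nevo}, with $2r-1$ in place of $m$, at $t=e^{\ii\pi/r}$. The terms with $d-2k\geq2r-1$ vanish, because they contain the factor $1+t+\cdots+t^{2r-1}$. What remains is the following inequality.

\begin{cor}\label{cor:nevo}
Let $\Delta$ be as in Theorem \ref{thm:main}. For every integer $r\geq m$,
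\[\sum_{0\leq d-2k\leq2r-2}g_k^{(2r-1)}\,\sin\frac{(d-2k+1)\pi}{2r}\geq0,\]
where $k$ ranges over nonnegative integers. In particular, if $m\leq2$ and $d$ is odd, then $g^{(3)}_{(d-1)/2}\geq0$.
\end{cor}

For example, let $\Delta$ be an $\Ff_2$-homology $(d-1)$-sphere whose missing faces are edges and triangles. Taking $r=2$, we get $g_3\geq g_1$ if $d=7$, $h_4\geq2h_2-2$ if $d=8$, and $g_4\geq g_2-1$ if $d=9$.

\begin{rem}
For odd $m$, reaching the endpoint of \eqref{eq:predicted} by our method would require $r=(m+1)/2$. A missing face of dimension $m$ gives $t_2(\kk)=m+1$, so the face ring does not have rate less than $m$. Thus the gap between Theorem \ref{thm:main} and \eqref{eq:predicted} cannot be closed by a better estimate of the rate.
\end{rem}

\subsection{Edgewise subdivisions}
The face ring of the $r$th edgewise subdivision $\Delta^{\langle r\rangle}$ has the same Hilbert series as the $r$th Veronese subring of $\kk[\Delta]$; see \cite{BR05}. In the notation of Theorem \ref{thm:algebra}, the $h$-vector of $\Delta^{\langle r\rangle}$ is therefore $(a_0,a_r,\dots,a_{dr})$, and $c=dr$. This subdivision need not be flag, however large $r$ is. Still, \eqref{eq:alternating} with $n=dr/2$ shows that it satisfies the Charney--Davis inequality.

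\begin{cor}
Let $\Delta$ be as in Theorem \ref{thm:main}, with $d$ even. Then for every integer $r\geq m$,
\[(-1)^{d/2}h_{\Delta^{\langle r\rangle}}(-1)\geq0.\]
\end{cor}

\subsection{Gorenstein lattice polytopes}
Let $P$ be a lattice polytope with the integer decomposition property, so that its Ehrhart ring is standard graded. The numerator of the Hilbert series of this ring is the $h^*$-polynomial of $P$. The ring is Gorenstein, over any field, exactly when $h^*_P$ is palindromic; see \cite[Section 6.3]{BH98}.

Over $\kk$ the ring is Frobenius split, by the same formula as a face ring. Indeed, a lattice point of the cone over $P$ that is twice a lattice point is twice a lattice point of the cone. The initial ideals of the toric ideal do not depend on the field. Theorems \ref{thm:algebra} and \ref{thm:rate} therefore give the following.

\begin{cor}
Let $P$ be a lattice polytope with the integer decomposition property, and suppose that $h^*_P$ is palindromic of degree $s$. If the toric ideal of $P$ has a Gr\"obner basis of degree at most $m+1$, where $m\geq1$, then for every integer $r\geq m$,
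\[\sum_{j=0}^sh^*_j\cos\frac{(2j-s)\pi}{2r}\geq0.\]
\end{cor}

\end{document}
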